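\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{A short proof of a characterization of (co)silting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Prod}{\mathrm{Prod}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Breaz's criterion for an object $U$ of an arbitrary triangulated category with coproducts to be silting. A single commutative square shows that $\Hom(U,-)$ commutes with the homotopy colimit used to construct truncations, although $U$ need not be compact. Both halves of the truncation triangle are read off from this fact. The criterion for cosilting objects follows by duality.
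\end{abstract}

\subjclass[2020]{18G80, 18E40}

\keywords{silting object, cosilting object, t-structure, homotopy colimit}

\maketitle

\section{Introduction}

Consider an object $U$ of a triangulated category $\D$. For a set $J$ of integers, $U^{\perp_J}$ is the class of objects $X$ with $\Hom_\D(U,X[p])=0$ for all $p\in J$, and ${}^{\perp_J}U$ is the class of those with $\Hom_\D(X,U[p])=0$ for all $p\in J$. Two subcategories $\U$ and $\V$ form a \textit{t-structure} $(\U,\V)$ when $\U[1]\subseteq\U$, $\V[-1]\subseteq\V$, $\Hom_\D(\U,\V)=0$, and each $X\in\D$ fits into a triangle $Y\to X\to Z\to Y[1]$ with $Y\in\U$ and $Z\in\V$. One says that $U$ is \textit{silting} when $(U^{\perp_{>0}},U^{\perp_{\leq0}})$ is a t-structure, and \textit{cosilting} when $({}^{\perp_{\leq0}}U,{}^{\perp_{>0}}U)$ is one. These notions come from \cite{NSZ} and \cite{PV}, and are surveyed in \cite{An}.

Breaz \cite[Corollary 2.7]{Br} showed that, as soon as $\D$ has coproducts, the silting objects are exactly those for which
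\begin{itemize}
\item[(S1)] $U\in U^{\perp_{>0}}$,
\item[(S2)] $U^{\perp_{>0}}$ is closed under direct sums,
\item[(S3)] $U^{\perp_\Z}=0$.
\end{itemize}
Earlier versions, such as \cite[Proposition 4.13]{PV}, depend on knowing beforehand that $U$ generates a t-structure, as it does when $\D$ is well generated \cite{Nee21}. Breaz derives the characterization from the main theorem of his paper, \cite[Theorem 2.2]{Br}, which is Theorem \ref{thm:main} below. There (S1) and (S2) give way to
\begin{itemize}
\item[(S1.5)] $\Add(U)\subseteq U^{\perp_{>0}}$,
\end{itemize}
together with the existence of a cocomplete pre-aisle $\A$ containing $U$ such that $\Hom_\D(U,\A[n])=0$ for some $n>0$. Here $\Add(U)$ consists of the summands of the direct sums $U^{(I)}$. The case in which $\A$ is the aisle of a t-structure is due to Nicol\'as, Saor\'{\i}n and Zvonareva \cite[Theorem 2]{NSZ}.

The purpose of this note is to simplify the proof of that theorem. The only proof we know in this generality is the one in \cite{Br}, which adapts arguments of Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 2.3]{PoS} and of Breaz, Hrbek and Modoi \cite[Theorem 3.11]{BHM}. In all three papers one builds a sequence $X=X_0\to X_1\to\cdots$ by killing in turn the morphisms from $U,U[1],\dots$, and forms a triangle $Y\to X\to Z\to Y[1]$ in which $Z$ is the homotopy colimit. Each tail of the sequence is compared with a constant sequence, and the $3\times3$ lemma describes the cone of $X_k\to Z$ in terms of the cones of the morphisms $X_k\to X_i$. From this description one proves separately that $Z\in U^{\perp_{\leq0}}$, that $Y\in U^{\perp_{>0}}$, and that $\Hom_\D(Y,U^{\perp_{\leq0}})=0$. The second assertion takes the most work, since it calls for a further decomposition of an infinite direct sum of cones (Claim 2 in \cite{Br}).

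We keep the sequence, and the idea of comparing it with one that is eventually constant, but we use them to prove the formula
\begin{equation}\label{eq:colim}
\Hom_\D(U[j],Z)\cong\varinjlim_k\Hom_\D(U[j],X_k)\qquad\textrm{for all }j\in\Z.
\end{equation}
For compact $U$ this is standard \cite[Lemma 2.8]{Nee96}, and in that case the t-structure goes back to Hoshino, Kato and Miyachi \cite{HKM}. Our point is that compactness can be replaced by one commutative square, which involves only the additive structure of $\D$ (Lemma \ref{lem:square}). The degrees $j\geq0$ of \eqref{eq:colim} give $Z\in U^{\perp_{\leq0}}$, and the degrees $j<0$ give $Y\in U^{\perp_{>0}}$. Orthogonality is then obtained by extending a morphism along the sequence. So we never have to describe $Y$ or the cones of $X_k\to Z$. We use neither the $3\times3$ lemma, nor the invariance of homotopy colimits under passage to a tail, nor the classes of iterated extensions of shifts of $\Add(U)$. For the characterization by (S1)--(S3), even the octahedral axiom becomes unnecessary (Remark \ref{rem:oct}).

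Subcategories are full and closed under isomorphisms, and triangles are distinguished. In a triangle $C\to A\overset{\alpha}\to B\to C[1]$ we call $C$ the \textit{cocone} of $\alpha$. Apart from the long exact $\Hom$-sequences, we need two general facts. The first is that a direct sum of triangles is a triangle \cite[Proposition 1.2.1 and Remark 1.2.2]{Neeman}. The second is the octahedral axiom, by which the cocone of $\beta\alpha$ is an extension of the cocones of $\alpha$ and $\beta$.

\section{The characterization of (co)silting objects}

From now on $\D$ has coproducts, unless we say otherwise. By a \textit{cocomplete pre-aisle} we mean a subcategory $\A$ with $\A[1]\subseteq\A$ that is closed under direct sums, direct summands and extensions.

\begin{thm}[Breaz]\label{thm:main}
Let $U\in\D$ satisfy {\rm (S1.5)} and {\rm (S3)}. If $U$ belongs to a cocomplete pre-aisle $\A$ such that $\Hom_\D(U,\A[n])=0$ for some integer $n>0$, then $U$ is silting.
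\end{thm}

We fix $U$, $\A$ and $n$ as in the theorem, and write $H_j=\Hom_\D(U[j],-)$ for $j\in\Z$. Thus $U^{\perp_{>0}}$ is defined by the vanishing of $H_j$ for all $j<0$, and $U^{\perp_{\leq0}}$ by its vanishing for all $j\geq0$. The following construction is the one used in \cite{PoS,BHM,Br}.

\begin{constr}\label{constr}
Given $X\in\D$, put $X_0=X$ and choose, for $k=0,1,\dots$, triangles
\begin{equation}\label{eq:step}
P_k\longrightarrow X_k\overset{f_k}\longrightarrow X_{k+1}\longrightarrow P_k[1],
\end{equation}
where $P_k=U[k]^{(H_k(X_k))}$ and the first arrow is the evaluation morphism. Let $W=\bigoplus_{i\geq0}X_i$, with inclusions $\iota_i$. Define $d:W\to W$ by $d\iota_i=\iota_i-\iota_{i+1}f_i$, and choose a triangle
\begin{equation}\label{eq:tel}
W\overset{d}\longrightarrow W\overset{g}\longrightarrow Z\longrightarrow W[1].
\end{equation}
The morphisms $g_k=g\iota_k:X_k\to Z$ satisfy $g_k=g_{k+1}f_k$, because $gd=0$.
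\end{constr}

\begin{lemma}\label{lem:step}
For each $k\geq0$, the map $H_j(f_k)$ is bijective if $j<k$, and $H_k(X_{k+1})=0$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[H_j(P_k)\to H_j(X_k)\to H_j(X_{k+1})\to H_j(P_k[1]).\]
If $j<k$, both outer groups vanish by (S1.5). If $j=k$, the last group still vanishes, and the first map is onto by construction.
\end{proof}

To pass to the limit, we stop the sequence at its $k$-th term. Let
\[\varphi_k:\ W'=X_0\oplus\dots\oplus X_{k-1}\oplus X_k\oplus X_k\oplus X_k\oplus\cdots\ \longrightarrow\ W\]
be the direct sum of the identities of $X_0,\dots,X_k$ and of the composites $f_{i-1}\cdots f_k:X_k\to X_i$ for $i>k$. The next lemma rests on the familiar splitting of a constant telescope (cf.\ \cite[Lemma 1.6.6]{Neeman}), which we verify directly.

\begin{lemma}\label{lem:square}
An additive functor on $\D$ that inverts $\varphi_k$ also inverts the morphism $\theta=(\iota_k,d):X_k\oplus W\to W$.
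\end{lemma}

\begin{proof}
The stopped sequence has the morphisms $f'_i=f_i$ for $i<k$ and $f'_i=1_{X_k}$ for $i\geq k$. Let $\theta'$ be the analogue of $\theta$ for it. The components of $\varphi_k$ form a morphism of sequences, so the square
\[\begin{CD}
X_k\oplus W' @>{\theta'}>> W'\\
@V{1\oplus\varphi_k}VV @VV{\varphi_k}V\\
X_k\oplus W @>{\theta}>> W
\end{CD}\]
commutes, and it suffices to show that $\theta'$ is an isomorphism. For any $T\in\D$, the map $\Hom_\D(\theta',T)$ sends a morphism $(a_i)_{i\geq0}:W'\to T$ to the pair formed by $a_k$ and the family $b_i=a_i-a_{i+1}f'_i$, $i\geq0$. Given $a_k$ and the $b_i$, these equations have exactly one solution: those with $i<k$ determine $a_{k-1},\dots,a_0$ in turn, and those with $i\geq k$, where $f'_i=1$, determine $a_{k+1},a_{k+2},\dots$ in turn. By Yoneda's lemma, $\theta'$ is an isomorphism.
\end{proof}

We can now prove \eqref{eq:colim}, in a more precise form.

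\begin{prop}\label{prop:limit}
Let $j\in\Z$ and $k\geq\max\{0,j+n\}$. Then $H_j(g_k):H_j(X_k)\to H_j(Z)$ is bijective.
\end{prop}

\begin{proof}
The class of morphisms with cocone in $\A[k]$ is closed under composition and direct sums, since $\A[k]$ is closed under extensions and direct sums. It contains the identities and all $f_i$ with $i\geq k$, hence it contains $\varphi_k$. As $k\geq j+n$, the functor $H_j$ vanishes on $\A[k]$ and on $\A[k+1]$, so it inverts $\varphi_k$. By Lemma \ref{lem:square}, the map
\[(H_j(\iota_k),H_j(d)):\ H_j(X_k)\oplus H_j(W)\longrightarrow H_j(W)\]
is bijective. That is, $H_j(d)$ is injective, and $\iota_k$ identifies $H_j(X_k)$ with its cokernel. Since $j$ was arbitrary, $H_{j-1}(d)$ is injective too. The long exact sequence of \eqref{eq:tel} then shows that $g$ identifies the cokernel of $H_j(d)$ with $H_j(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
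The two conditions on shifts are clear. Let $X\in\D$, and apply Construction \ref{constr}. Lemma \ref{lem:step} and Proposition \ref{prop:limit} give
\begin{equation}\label{eq:result}
H_j(Z)=0\ \textrm{ for }j\geq0,\qquad H_j(g_0):H_j(X)\overset{\cong}\longrightarrow H_j(Z)\ \textrm{ for }j<0.
\end{equation}
In particular $Z\in U^{\perp_{\leq0}}$, and $H_j(g_0)$ is onto for every $j$. In a triangle $Y\to X\overset{g_0}\to Z\to Y[1]$ we therefore have $H_j(Y)\cong\ker H_j(g_0)$, which is zero for $j<0$. So $Y\in U^{\perp_{>0}}$.

It remains to show that every morphism $a_0:X\to V$ with $X\in U^{\perp_{>0}}$ and $V\in U^{\perp_{\leq0}}$ is zero. For such an $X$, \eqref{eq:result} and (S3) force $Z=0$, so $d$ is invertible. Since $\Hom_\D(P_k,V)=0$, the triangles \eqref{eq:step} yield successively morphisms $a_{k+1}:X_{k+1}\to V$ with $a_{k+1}f_k=a_k$. Then $a=(a_k)_{k\geq0}:W\to V$ satisfies $ad=0$. Hence $a=0$, and in particular $a_0=0$.
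\end{proof}

\begin{cor}[{\cite[Corollary 2.7]{Br}}]\label{cor:silting}
The silting objects of $\D$ are exactly the objects that satisfy {\rm (S1)}, {\rm (S2)} and {\rm (S3)}.
\end{cor}

\begin{proof}
Under these conditions Theorem \ref{thm:main} applies with $\A=U^{\perp_{>0}}$ and $n=1$. Conversely, let $U$ be silting. If $\Hom_\D(X,U^{\perp_{\leq0}})=0$, the truncation triangle of $X$ exhibits it as a summand of an object of $U^{\perp_{>0}}$. So $U^{\perp_{>0}}$ is the left orthogonal of $U^{\perp_{\leq0}}$, which gives (S1) and (S2). An object of $U^{\perp_\Z}$ lies in both classes, so its identity is zero.
\end{proof}

\begin{rem}\label{rem:oct}
The octahedral axiom was used only once, to see that the morphisms with cocone in $\A[k]$ are closed under composition. For $\A=U^{\perp_{>0}}$ these are the morphisms $f$ such that $H_j(f)$ is bijective for $j<k$ and onto for $j=k$, and the closure is evident. Thus Corollary \ref{cor:silting} holds in every category with coproducts that is pre-triangulated in the sense of \cite[Chapter 1]{Neeman}.
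\end{rem}

We close with the cosilting statements, \cite[Theorem 2.8 and Corollary 2.9]{Br}. We write $\Prod(U)$ for the class of summands of the products $U^I$.

\begin{cor}\label{cor:cosilting}
Let $U$ be an object of a triangulated category $\D$ that has products, but not necessarily coproducts.
\begin{enumerate}[{\rm (a)}]
\item Suppose that $\Prod(U)\subseteq{}^{\perp_{>0}}U$ and ${}^{\perp_\Z}U=0$. Suppose also that $U$ lies in a subcategory $\B$, closed under products, direct summands, extensions and negative shifts, with $\Hom_\D(\B[-n],U)=0$ for some $n>0$. Then $U$ is cosilting.
\item The object $U$ is cosilting if and only if ${}^{\perp_\Z}U=0$ and the class ${}^{\perp_{>0}}U$ contains $U$ and is closed under products.
\end{enumerate}
\end{cor}

\begin{proof}
The category $\D^{\mathrm{op}}$, with shift $[-1]$, is triangulated and has coproducts. The class $U^{\perp_J}$ formed in $\D^{\mathrm{op}}$ is the class ${}^{\perp_J}U$ formed in $\D$, and $(\U,\V)$ is a t-structure in $\D^{\mathrm{op}}$ exactly when $(\V,\U)$ is one in $\D$. So (a) and (b) are Theorem \ref{thm:main} and Corollary \ref{cor:silting} for $\D^{\mathrm{op}}$.
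\end{proof}

\end{document}
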